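\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\BPM}{\mathit{BPM}_n}
\newcommand{\F}{\mathcal{F}}

\title{The Bipartite Perfect Matching Polynomial,\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Beniamini and Nisan which determines the real multilinear polynomial of bipartite perfect matching. We drop the degree constraints of a perfect matching one vertex at a time, and show that each step negates a signed count of subgraphs. The proof needs only alternating paths and a sign-reversing involution. It uses no polytopes, lattices, Euler characteristics or ear decompositions. We also prove their theorem on the dual polynomial, by an exchange along a four-cycle.
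\end{abstract}

\section{Introduction}

A Boolean function agrees on the hypercube with exactly one real multilinear polynomial. Each coefficient of this polynomial is an alternating sum of values of the function, so finding the polynomial amounts to explaining the cancellations in these sums. This paper gives a direct explanation for bipartite perfect matching.

\begin{definition*}
For $x\in\{0,1\}^{n\times n}$, let $\BPM(x)=1$ if the edges $(i,j)$ of $K_{n,n}$ with $x_{i,j}=1$ include a perfect matching, and let $\BPM(x)=0$ if they do not.
\end{definition*}

A graph $G\subseteq K_{n,n}$ is \emph{matching-covered} if it is the union of one or more perfect matchings. Its \emph{cyclomatic number} is $\chi(G)=|E(G)|-2n+c(G)$, where $c(G)$ counts connected components. Our main result is a new proof of the following theorem of Beniamini and Nisan.

\begin{theorem}[The Bipartite Perfect Matching Polynomial \cite{BN}]\label{thm:primal}
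For every $n\ge1$,
\[
\BPM(x)=\sum_{G\subseteq K_{n,n}}a_G\prod_{(i,j)\in E(G)}x_{i,j},
\qquad
a_G=\begin{cases}(-1)^{\chi(G)}&\text{if $G$ is matching-covered,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

The proof in \cite{BN} has four stages. The coefficients are expressed as M\"obius numbers of the lattice of matching-covered graphs. A theorem of Billera and Sarangarajan \cite{BS} identifies this lattice with the face lattice of the Birkhoff polytope. The Euler--Poincar\'e formula then gives the M\"obius numbers in terms of ranks, and ear decompositions give the ranks. Tr\"obst and Vazirani \cite{TV} extended the theorem to minimum weight matchings, and Beniamini \cite{Ben22} streamlined part of the argument by M\"obius inversion. Both works retain the polytope and the rank computation.

Our proof works with the alternating sum itself. For a set $S$ of vertices, we count with signs the subgraphs containing an edge set in which every vertex \emph{outside $S$} has degree one. When $S$ has one vertex in each component of $G$, this count is $(-1)^{|E(G)|}a_G$. When $S$ has all the vertices, it is $1$. We show that adding a neighbouring vertex to $S$ negates the count. There are $2n-c(G)$ such steps, which accounts for the cyclomatic number.

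The closest earlier argument that we know is due to Linusson, Shareshian and Welker \cite{LSW}. Using discrete Morse theory and the Gallai--Edmonds theorem, they found the homotopy type of the complex of subgraphs of $K_{r,s}$ with no matching of size $k$. Their Corollary~1.5 already gives the one coefficient $a_{K_{n,n}}$. The device of toggling an edge which does not affect a canonical vertex set appears in their work and in that of Holmsen and Lee \cite{HL}. Our canonical set is a variant of the classical one of Dulmage and Mendelsohn \cite{DM}. What we add is the induction on $S$, which lets a single toggling rule determine all the non-zero coefficients.

The second theorem of \cite{BN} concerns the dual function $\BPM^\star(x)=1-\BPM(\mathbf{1}-x)$. A graph is \emph{totally ordered} if the neighbourhoods of its left vertices form a chain under inclusion. It is \emph{strictly totally ordered} if these $n$ neighbourhoods are moreover distinct and nonempty.

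\begin{theorem}[The Dual Polynomial \cite{BN}]\label{thm:dual}
Let $a_G^\star$ be the coefficient of $G\subseteq K_{n,n}$ in the multilinear polynomial of $\BPM^\star$. Then $a^\star_G=0$ unless $G$ is totally ordered, and $a^\star_G=(-1)^{n+1}$ whenever $G$ is strictly totally ordered.
\end{theorem}

In \cite{BN} the vanishing statement is derived from Theorem~\ref{thm:primal} and a further study of the lattice. We obtain it from a four-term identity, independently of Theorem~\ref{thm:primal}. The remaining dual coefficients were found by Beniamini \cite{Ben20}, and we do not treat them.

\section{Preliminaries and Notation}

\subsection{Graphs}

All graphs have the vertex set $V=A\cup B$ of $K_{n,n}$, with left side $A$ and right side $B$. We identify a graph with its edge set, so $|G|$ is its number of edges and $\deg_G(u)$ is the number of its edges at $u$. To \emph{toggle} an edge is to add it if absent and delete it if present. An edge \emph{enters} a set $R\subseteq V$ if its right end is in $R$ and its left end is not.

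\subsection{Polynomial Representations}

Let $f$ be a function of graphs whose multilinear polynomial has coefficients $c_G$. Then $f(H)=\sum_{G\subseteq H}c_G$ for every $H$, so by inclusion-exclusion
\begin{equation}\label{eq:coeff}
c_G=(-1)^{|G|}\sum_{H\subseteq G}(-1)^{|H|}f(H).
\end{equation}

\section{The Bipartite Perfect Matching Polynomial}

In this section we prove Theorem~\ref{thm:primal}. We first define the signed count, then show that each new vertex negates it, and finally read off the coefficients.

\subsection{Dropping Degree Constraints}

Fix a matching-covered graph $G$.

\begin{definition}
For $S\subseteq V$, let $G_S$ be the set of edges of $G$ with at least one end outside $S$. An \textbf{$S$-cover} is a set $M\subseteq G_S$ such that $\deg_M(u)=1$ for every $u\notin S$. Let
\[
\F(S)=\{H\subseteq G_S : H\text{ contains an $S$-cover}\},
\qquad
\sigma(S)=\sum_{H\in\F(S)}(-1)^{|H|}.
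\]
\end{definition}

\subsection{Adding One Vertex}

Let $v\notin S$ be a vertex with a neighbour in $S$, and put $T=S\cup\{v\}$. The definition above treats the two sides alike, so we may assume that $v\in A$.

For $H\in\F(T)$, let $k(H)$ be the largest value of $\deg_M(v)$ over all $T$-covers $M\subseteq H$, and call the covers attaining it \emph{optimal}. Given any $T$-cover $M\subseteq H$, let $R(H,M)$ be the set of vertices reachable from $v$, including $v$ itself, by moving
\begin{center}
from left to right along edges of $H$, and from right to left along edges of $M$.
\end{center}
Note that no edge of $M$ enters $R(H,M)$. The next lemma is the usual augmenting path argument.

\begin{lemma}\label{lem:paths}
Let $H\in\F(T)$, let $M\subseteq H$ be a $T$-cover, and let $R=R(H,M)$.
\begin{enumerate}
\item[(a)] If $R$ meets $S$, then $H$ contains a $T$-cover of degree $\deg_M(v)+1$ at $v$.
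\item[(b)] If $R$ misses $S$, then $M$ is optimal, $k(H)=|R\cap B|-|R\cap A|+1$, and $R(H,M')=R$ for every optimal $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a shortest path of allowed moves from $v$ to $S$. Add its left-to-right edges to $M$ and remove its right-to-left edges. Counting with multiplicity, the degree of $v$ grows by one and all degrees outside $T$ remain $1$. No edge is doubled, since every edge of $H$ has an end outside $T$.

(b) Let $M'\subseteq H$ be any $T$-cover. All vertices of $R$ other than $v$ have degree $1$ in $M'$, and every edge of $H$ with its left end in $R$ has its right end in $R$. Counting the edges of $M'$ at $R\cap B$ by their left ends gives
\[
|R\cap B|=\deg_{M'}(v)+\bigl(|R\cap A|-1\bigr)+\#\{\text{edges of $M'$ entering $R$}\}.
\]
The last term vanishes for $M'=M$. Hence $M$ is optimal, $k(H)$ is as stated, and the last term vanishes for every optimal $M'$. For such an $M'$ no move leads out of $R$, so $R(H,M')\subseteq R$. In particular $R(H,M')$ also misses $S$, and exchanging $M$ with $M'$ gives equality.
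\end{proof}

By (a), the set reached from an optimal cover misses $S$. By (b), it is therefore the same set for all optimal covers. We denote it by $R(H)$.

\begin{proposition}\label{prop:step}
$\sigma(S)=-\sigma(T)$.
\end{proposition}

\begin{proof}
Let $Z$ be the sum of $(-1)^{|H|}$ over all $H\in\F(T)$ with $k(H)=0$. We show that $\sigma(T)=Z$ and $\sigma(S)=-Z$.

\medskip
\noindent\emph{Step 1: $\sigma(T)=Z$.} We pair off the graphs $H\in\F(T)$ with $k(H)\ge1$. For such an $H$, the set $R=R(H)$ satisfies $|R\cap B|\ge|R\cap A|$, by Lemma~\ref{lem:paths}(b). Since $G$ is matching-covered, it has a perfect matching which matches $v$ into $S$, and thus outside $R$. The other vertices of $R\cap A$ are too few to match all of $R\cap B$, so some edge of $G$ enters $R$. Let $e$ be the first such edge in a fixed ordering of $G$. Its right end is outside $T$, so $e\in G_T$.

Let $H'$ be $H$ with $e$ toggled, and let $M$ be an optimal cover in $H$. As $e$ enters $R$, it is not in $M$. Thus $M\subseteq H'$, and $e$ can only be traversed from its left end, which is outside $R$. It follows that $R(H',M)=R$. By Lemma~\ref{lem:paths}(b), $k(H')=k(H)$ and $R(H')=R$. Since $e$ depends only on $R$, the same rule takes $H'$ back to $H$. The two graphs have opposite signs, and so they cancel.

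\medskip
\noindent\emph{Step 2: $\sigma(S)=-Z$.} Let $D\neq\emptyset$ be the set of edges of $G$ between $v$ and $S$. Every subset of $G_S$ is uniquely $H\cup J$ with $H\subseteq G_T$ and $J\subseteq D$. The $S$-covers in $H\cup J$ are of two kinds: a $T$-cover in $H$ of degree $1$ at $v$, or a $T$-cover in $H$ of degree $0$ at $v$ together with one edge of $J$. So only graphs $H\in\F(T)$ contribute to $\sigma(S)$. Fix one, and sum over $J$.
\begin{itemize}
\item Suppose $k(H)\ge1$. If $H$ has a $T$-cover of degree $0$ at $v$, then that cover is not optimal, so by Lemma~\ref{lem:paths} there is also one of degree $1$. Hence whether $H\cup J\in\F(S)$ does not depend on $J$, and the contribution is $0$.
\item Suppose $k(H)=0$. Then $H\cup J\in\F(S)$ exactly when $J\ne\emptyset$, and the contribution is $\sum_{\emptyset\ne J\subseteq D}(-1)^{|H|+|J|}=-(-1)^{|H|}$.\qedhere
\end{itemize}
\end{proof}

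\subsection{Completing the Proof of Theorem 1}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
Suppose that $G$ is not matching-covered. If $G$ is empty, then $a_G=\BPM(\emptyset)=0$. Otherwise some edge of $G$ lies in no perfect matching of $G$. Toggling it preserves $\BPM(H)$ for all $H\subseteq G$, so the terms of \eqref{eq:coeff} cancel in pairs and $a_G=0$.

Now let $G$ be matching-covered, and let $S_0$ consist of one vertex from each component. Then $G_{S_0}=G$. Each component has equally many left and right vertices, and any edge set has equal degree sums on the two sides of the component. So an $S_0$-cover also has degree $1$ at the vertices of $S_0$. The $S_0$-covers are therefore exactly the perfect matchings of $G$, and \eqref{eq:coeff} gives $a_G=(-1)^{|G|}\sigma(S_0)$.

Grow $S_0$ to $V$ in $2n-c(G)$ steps, each time adding a vertex with a neighbour in the current set. By Proposition~\ref{prop:step}, each step negates $\sigma$. At the end $\F(V)=\{\emptyset\}$ and $\sigma(V)=1$. Hence
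\[
a_G=(-1)^{|G|}\,(-1)^{2n-c(G)}=(-1)^{\chi(G)}.\qedhere
\]
\end{proof}

\subsection{Corollaries of Theorem 1}

Beniamini and Nisan remark that they know no easier route than their full argument even to the degree of $\BPM$. The following consequences, all from \cite{BN}, now rest only on the proof above.

\begin{corollary}
The function $\BPM$ has degree $n^2$ over $\mathbb{R}$ and over $\mathbb{F}_2$, and an odd number of graphs $H\subseteq K_{n,n}$ have a perfect matching. Moreover, every $G$ with a perfect matching satisfies
\begin{equation}\label{eq:euler}
\sum_{\substack{H\subseteq G\\ H\text{ matching-covered}}}(-1)^{\chi(H)}=1.
\end{equation}
\end{corollary}

\begin{proof}
The graph $K_{n,n}$ is matching-covered, so its coefficient is $\pm1$. This gives the degrees, and reducing \eqref{eq:coeff} modulo $2$ gives the parity. For \eqref{eq:euler}, evaluate the polynomial at $G$.
\end{proof}

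\subsection{What Became of the Polytope?}

In polyhedral language, \eqref{eq:euler} is the Euler--Poincar\'e formula for the face of the Birkhoff polytope determined by $G$, and Theorem~\ref{thm:primal} is equivalent to this formula for all faces. The argument of \cite{BN} can accordingly be shortened by computing the dimensions of faces with linear algebra. One can also deduce the theorem from Birkhoff's theorem and the inclusion-exclusion identity for convex hulls of Kabluchko, Last and Zaporozhets \cite[Theorem~1.1]{KLZ}, whose proof uses the Euler characteristic. In both routes, the cancellation takes place inside a quoted theorem.

Here the cancellation is carried out in Proposition~\ref{prop:step}, and the only fact taken from outside is the inversion formula \eqref{eq:coeff}. Neither Birkhoff's theorem nor Hall's is needed, and no dimension or rank is computed.

\section{The Dual Polynomial}

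In this section we prove Theorem~\ref{thm:dual}. Writing $\overline H=K_{n,n}\setminus H$, we have $\BPM^\star(H)=1-\BPM(\overline H)$.

\subsection{Graphs That Are Not Totally Ordered}

\begin{lemma}\label{lem:exchange}
Let $L\subseteq K_{n,n}$ contain the edges $(i,j')$ and $(i',j)$, but neither $e=(i,j)$ nor $e'=(i',j')$. Then
\[
\BPM(L)+\BPM(L+e+e')=\BPM(L+e)+\BPM(L+e').
\]
\end{lemma}

\begin{proof}
If $L$ has a perfect matching then all four terms are $1$, so assume it has none. Trading $e,e'$ for $(i,j'),(i',j)$ preserves all degrees. Hence no perfect matching of $L+e+e'$ uses both $e$ and $e'$, and $\BPM(L+e+e')$ is the maximum of the two terms on the right.

It remains to show that these two terms are not both $1$. Otherwise, take perfect matchings of $L+e$ and of $L+e'$, which must use $e$ and $e'$ respectively. Make the same trade in their multiset union. The result is a $2$-regular bipartite multigraph with all its edges in $L$. It is a disjoint union of even cycles, so it contains a perfect matching of $L$, a contradiction.
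\end{proof}

\begin{corollary}
Every graph $G$ which is not totally ordered has $a^\star_G=0$.
\end{corollary}

\begin{proof}
Two left vertices $i,i'$ have incomparable neighbourhoods. So there are edges $e=(i,j)$ and $e'=(i',j')$ in $G$ with $(i,j'),(i',j)\notin G$. Apply \eqref{eq:coeff} to $\BPM^\star$, and split the graphs $H\subseteq G$ into groups of four which agree outside $\{e,e'\}$. The complements in each group are $L$, $L+e$, $L+e'$ and $L+e+e'$, with $L$ as in Lemma~\ref{lem:exchange}. Each group thus contributes $0$.
\end{proof}

\subsection{Strictly Totally Ordered Graphs}

For these graphs the argument of \cite{BN} is already elementary, and we include it for completeness. It uses Hall's theorem \cite{Hall} in the following form: $\overline H$ has no perfect matching if and only if $H\supseteq X\times Y$ for some $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|=n+1$.

\begin{lemma}
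Every strictly totally ordered graph $G$ has $a^\star_G=(-1)^{n+1}$.
\end{lemma}

\begin{proof}
After relabelling, $G=\{(i,j):j\le i\}$. Suppose $X\times Y\subseteq G$ with $|X|+|Y|=n+1$, and let $k=\min X$. Then $X\times Y$ lies in $Q_k=\{k,\dots,n\}\times\{1,\dots,k\}$, and the sizes force equality. So on subgraphs of $G$,
\[
\BPM^\star(x)=1-\prod_{k=1}^n\Bigl(1-\prod_{(i,j)\in Q_k}x_{i,j}\Bigr).
\]
Expand this using $x_{i,j}^2=x_{i,j}$. The union of the $Q_k$ is $G$, and only $Q_k$ contains $(k,k)$. The monomial of $G$ therefore arises only by choosing every $Q_k$, and its coefficient is $(-1)^{n+1}$.
\end{proof}

Both parts of Theorem~\ref{thm:dual} are now proved.

\end{document}
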